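\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\PH}{\mathcal{PH}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tn}{\tilde{\nu}}

\title{Pruned double Hurwitz numbers by inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Double Hurwitz numbers count branching graphs on surfaces, and pruned double Hurwitz numbers count the branching graphs without leaves. A theorem of Hahn expresses the former through the latter. Its proof decomposes a graph into a pruned core and rooted forests, which are then enumerated by degree sequence. We give a short proof that uses neither cores nor forests. We delete a set of leaves once, apply inclusion--exclusion, and finish with the binomial theorem. The argument gives the coefficients in product form, proves the inverse relation on the way, and includes graphs of positive genus with a single face.
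\end{abstract}

\section{Introduction}
\label{sec:intro}

Hurwitz numbers, which go back to \cite{Hur}, enumerate branched covers of the Riemann sphere with prescribed ramification. In the simple case, one fibre has arbitrary profile and all other branching is simple. These numbers are tied to the moduli space of curves by the ELSV formula \cite{ELSV}. The double Hurwitz numbers $\HH_g(\mu,\nu)$ allow two arbitrary profiles $\mu$ and $\nu$, and depend piecewise polynomially on them \cite{GJV,CJM}. In both cases the covers can be encoded by graphs on surfaces, called branching graphs \cite{OP,GJV}.

Do and Norbury \cite{DN} showed that simple and orbifold Hurwitz numbers can be recovered from the count of branching graphs without leaves. Related ideas occur earlier in work of Zvonkine \cite{Zvo} and Irving \cite{Irv}. Hahn \cite{Hah} defined the pruned double Hurwitz numbers $\PH_g(\mu,\nu)$ and proved the following \emph{pruning correspondence}, the main result of that paper.

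\begin{theorem}
\label{thm:intro}
A double Hurwitz number with $(g,\ell(\nu))\neq(0,1)$ is an explicit linear combination of pruned double Hurwitz numbers of the same genus and of at most the same degree.
\end{theorem}

The formula is given in Theorem~\ref{thm:main}, and Remark~\ref{rem:hahn} identifies it with the one in \cite[Theorem 15]{Hah}.

The proofs in \cite{DN} and \cite{Hah} follow a common plan. One removes leaves repeatedly until a pruned core remains, cuts the boundary of each face of the core into segments, and contracts these to the roots of a forest. Reversing this process leads to a count of forests. In \cite{DN} the count is supplied by a generalisation of Cayley's formula. In \cite{Hah} the correspondence with forests is weighted, and one needs their enumeration by degree sequence. The same enumeration underlies the bi-pruned variant \cite{Hah2}. Do and Karev \cite[Proposition 15 and Corollary 16]{DK} restate Hahn's theorem and its inverse in terms of generating functions, referring to \cite{Hah} for the proof.

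In this paper we prove the inverse relation first, because it requires no iteration. A leaf whose edge has a given label can be attached to a face of perimeter $\lambda$ in $\lambda$ ways, and leaves with different labels do not interfere with each other. Inclusion--exclusion therefore writes $\PH_g$ in terms of $\HH_g$. When this expression is substituted into the desired formula, all terms but one cancel by the binomial theorem. No core is constructed, and no result on trees or forests is used.

Inclusion--exclusion over leaves is a classical device. It gives one of the standard proofs of Cayley's formula (see \cite{Moon}), and the cancellation at the end of our proof is an identity of Abel--Hurwitz type. Our contribution is the observation that this sieve applies directly to branching graphs and replaces the whole decomposition described above. The formulas themselves are equivalent to those stated in \cite{Hah,DK}.

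Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:pruned} contains the precise form of Theorem~\ref{thm:intro} and its proof. In Section~\ref{sec:poly} we note that the inverse relation also yields the piecewise polynomiality of pruned double Hurwitz numbers.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $\mu=(\mu_j)_{j\in V}$ and $\nu=(\nu_1,\dots,\nu_n)$ are ordered partitions of the same positive integer, with $|V|=\ell(\mu)$ and $n=\ell(\nu)$. We fix $g\geq0$ and assume $(g,n)\neq(0,1)$. For $I\subset V$ we write
\[
\mu_I=(\mu_j)_{j\in I},\qquad |\mu_I|=\sum_{j\in I}\mu_j,\qquad m_I=2g-2+|I|+n,\qquad m=m_V.
\]
Our assumption says that $m_I\geq|I|$. The \emph{weighted count} of a family of objects is the sum of $1/|\Aut|$ over its isomorphism classes.

\subsection{Graphs}

We consider connected graphs with half-edges, embedded in a closed oriented surface so that all faces are discs. Some half-edges are glued in pairs to form \emph{full-edges}, and the others are \emph{free}. The \emph{valency} of a vertex is the number of its half-edges that are not free. A \emph{leaf} is a vertex of valency one.

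We use the usual description of such a graph by two permutations of its half-edges (see \cite[Chapter 1]{LZ}). The permutation $\rho$ turns counterclockwise around each vertex. The involution $\iota$ exchanges the halves of each full-edge and fixes the free half-edges. The vertices are the cycles of $\rho$, and the faces are the cycles of $\rho\iota$. Connectedness means that $\rho$ and $\iota$ generate a transitive group, and the genus is given by Euler's formula. An isomorphism is a bijection of half-edges that is compatible with $\rho$, $\iota$ and all labels.

\subsection{Hurwitz numbers and branching graphs}

The \emph{double Hurwitz number} $\HH_g(\mu,\nu)$ is the weighted count of connected genus $g$ covers of $\mathbb{P}^1(\mathbb{C})$ with profile $\mu$ over $0$, profile $\nu$ over $\infty$, simple branching over $m$ further fixed points, and no other branching. The points over $0$ and $\infty$ are labelled by the corresponding parts of $\mu$ and $\nu$.

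\begin{definition}
A \emph{branching graph of type} $(g,\mu,\nu)$ is a graph as above, of genus $g$, with the following properties.
\begin{enumerate}[(i)]
\item Its vertices are labelled by $V$. The vertex $j$ has $m\mu_j$ half-edges, whose labels run $\mu_j$ times through $1,\dots,m$ in counterclockwise order.
\item There are $m$ full-edges, one for each label $t$, formed by two half-edges labelled $t$.
\item Its faces are labelled by $1,\dots,n$, and face $i$ contains $\nu_i$ half-edges of each label. We call $\nu_i$ the \emph{perimeter} of the face.
\end{enumerate}
\end{definition}

By (i) and (ii), $\rho\iota$ raises labels by one modulo $m$. So all labels occur equally often in a face, and its perimeter can be read off from any one of them. Since $m\geq|V|$, the full-edges do not form a tree.

The following standard fact is the only outside result needed for the main theorem.

\begin{proposition}[\cite{OP,GJV,Joh}]
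$\HH_g(\mu,\nu)$ is the weighted count of branching graphs of type $(g,\mu,\nu)$.
\end{proposition}

The next lemma serves only to compare our statement with the one in \cite{Hah}.

\begin{lemma}
\label{lem:aut}
A branching graph with at least two faces has no non-trivial automorphism.
\end{lemma}

\begin{proof}
The set of half-edges fixed by an automorphism $\alpha\neq\mathrm{id}$ is stable under $\rho$ and $\iota$, so it is empty. As $\alpha$ preserves labels, it then exchanges the halves of every full-edge. As $\alpha$ also preserves each face, every face is stable under $\iota$, and hence under $\rho=(\rho\iota)\iota$. By connectedness there is only one face.
\end{proof}

\section{Pruned double Hurwitz numbers}
\label{sec:pruned}

We now state the pruning correspondence, compare it with its original form, and prove it.

\begin{definition}[\cite{Hah}]
A branching graph is \emph{pruned} if it has no leaves. The \emph{pruned double Hurwitz number} $\PH_g(\mu,\nu)$ is the weighted count of pruned branching graphs of type $(g,\mu,\nu)$. The number of their isomorphism classes is denoted by $\widehat{\PH}_g(\mu,\nu)$.
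\end{definition}

For $I\subset V$ and $\lambda\in\mathbb{Z}^n$ with $\sum_i\lambda_i=|\mu_I|$, we put
\[
h(\mu_I,\lambda)=\frac{\HH_g(\mu_I,\lambda)}{m_I!},\qquad
p(\mu_I,\lambda)=\frac{\PH_g(\mu_I,\lambda)}{m_I!}.
\]
All these numbers are defined to be zero if some $\lambda_i\leq0$, which is always the case when $I=\emptyset$. The blocks of a decomposition of $V$ are ordered and may be empty.

\begin{theorem}
\label{thm:main}
Let $(g,n)\neq(0,1)$. Then
\begin{equation}
\label{eq:main}
h(\mu,\nu)=\sum_{V=I\sqcup I_1\sqcup\dots\sqcup I_n}p(\mu_I,\tn)\prod_{i=1}^n\tn_i\,\nu_i^{|I_i|-1},
\qquad\text{where }\tn_i=\nu_i-|\mu_{I_i}|.
\end{equation}
\end{theorem}

\begin{remark}
\label{rem:hahn}
In our notation, the formula of \cite[Theorem 15]{Hah} is
\begin{equation}
\label{eq:hahn}
\HH_g(\mu,\nu)=\sum_{V=I\sqcup I_1\sqcup\dots\sqcup I_n}\widehat{\PH}_g(\mu_I,\tn)\binom{m}{m_I,|I_1|,\dots,|I_n|}\prod_{i=1}^n|I_i|!\,D_i ,
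\end{equation}
summed over the decompositions with all $\tn_i\geq1$. Here $D_i=1$ if $I_i=\emptyset$, and otherwise
\[
D_i=\sum_{\Delta}\sum_{a=1}^{\tn_i}\binom{|I_i|-1}{\Delta-e_a}\prod_{j\in I_i}\mu_j^{\Delta_j}.
\]
The degree sequence $\Delta$ runs over the tuples of non-negative integers with sum $|I_i|$, indexed by $\tn_i$ roots and by the elements of $I_i$. The unit vector of the $a$-th root is $e_a$, and a multinomial coefficient with a negative entry is zero.

For each $a$, the multinomial theorem evaluates the sum over $\Delta$ as $(\tn_i+|\mu_{I_i}|)^{|I_i|-1}$. Hence $D_i=\tn_i\nu_i^{|I_i|-1}$, and this also holds for $I_i=\emptyset$. The multinomial coefficient and the factorials in \eqref{eq:hahn} multiply to $m!/m_I!$. Finally, $\widehat{\PH}_g=\PH_g$ for $n\geq2$ by Lemma~\ref{lem:aut}. So for $n\geq2$, equation \eqref{eq:hahn} is exactly \eqref{eq:main} multiplied by $m!$.

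The restriction $n\geq2$ is imposed in the proof in \cite[Construction 18]{Hah}, although not in the statement, and \eqref{eq:hahn} does need it. For $(g,n)=(0,1)$ all branching graphs are trees, and the right-hand side is zero. In type $(1,(2),(2))$ there is a single graph, which is pruned and has two automorphisms, so \eqref{eq:hahn} would read $\frac12=1$. Theorem~\ref{thm:main} shows that the formula holds for $n=1$ and $g\geq1$ once $\widehat{\PH}_g$ is replaced by $\PH_g$, as stated in \cite{DK}.
\end{remark}

\begin{example}
Let $g=0$. A pruned graph of type $(0,(1^k),(k-1,1))$ is a $k$-cycle whose edge labels increase cyclically along the second face. Its vertices can be labelled in $k!$ ways, so $p((1^k),(k-1,1))=1$ for $k\geq2$. Theorem~\ref{thm:main} gives
\[
h((1^4),(3,1))=1+\binom41\cdot2\cdot3^0+\binom42\cdot1\cdot3^1=27 .
\]
This agrees with Hurwitz's formula $h((1^d),\nu)=d!\,d^{\,n-3}\prod_i\nu_i^{\nu_i}/\nu_i!$ in genus zero.
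\end{example}

The proof rests on one observation. Let $j$ be a leaf with full-edge $\{x,y\}$, where $y$ is the half-edge at $j$. Then $\rho\iota$ acts by
\begin{equation}
\label{eq:detour}
x\mapsto\rho y\mapsto\rho^2y\mapsto\dots\mapsto y\mapsto\rho x ,
\end{equation}
whereas it would send $x$ directly to $\rho x$ if $x$ were free. Thus all half-edges of $j$ belong to the face of $x$, and we say that $j$ \emph{lies in} this face. Cutting off $j$ lowers the perimeter of this face by $\mu_j$ and leaves the other faces unchanged.

Fix a decomposition $V=K\sqcup L_1\sqcup\dots\sqcup L_n$, and put $L=V\setminus K$ and $\lambda_i=\nu_i-|\mu_{L_i}|$. Let $\mathcal{G}$ be the family of branching graphs of type $(g,\mu,\nu)$ in which, for every $i$, each vertex of $L_i$ is a leaf lying in face $i$. The vertices of $K$ may or may not be leaves.

\begin{construction}
\label{con:delete}
Let $\Gamma\in\mathcal{G}$. Since $\Gamma$ is connected and not a tree, no two leaves are adjacent.
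\begin{enumerate}
\item Delete the vertices of $L$ with their half-edges. Each $j\in L_i$ leaves behind a free half-edge $x_j$ in face $i$, and the labels $t_j$ of the $x_j$ are distinct. The graph stays connected. By \eqref{eq:detour} it still has $n$ faces, now of perimeters $\lambda_i\geq1$.
\item All half-edges with a label $t_j$ are now free. Erase them, and renumber the remaining $m_K\geq1$ labels in increasing order. An erased half-edge is simply skipped by $\rho$ and by $\rho\iota$, so the perimeters do not change.
\end{enumerate}
We have removed equally many vertices and full-edges, so the genus is still $g$. The result is a branching graph $\Gamma'$ of type $(g,\mu_K,\lambda)$.
\end{construction}

\begin{lemma}
\label{lem:leaves}
The weighted count of $\mathcal{G}$ is $m!\,h(\mu_K,\lambda)\prod_{i=1}^n\lambda_i^{|L_i|}$.
\end{lemma}

\begin{proof}
If some $\lambda_i\leq0$, then $\mathcal{G}$ is empty and both sides vanish. Otherwise, take any branching graph $\Gamma'$ of type $(g,\mu_K,\lambda)$ and reverse the two steps.

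To reverse step 2, choose distinct labels $t_j\in\{1,\dots,m\}$ for $j\in L$. There are $m!/m_K!$ ways to do so. Renumber $\Gamma'$ in increasing order by the other labels. There is exactly one way to insert free half-edges with the labels $t_j$ so that the labels at each vertex again run cyclically through $1,\dots,m$. Face $i$ then contains $\lambda_i$ half-edges of each label.

To reverse step 1, choose for each $j\in L_i$ one of the $\lambda_i$ half-edges labelled $t_j$ in face $i$, and call it $x_j$. The $x_j$ are free and distinct. Glue $x_j$ to a half-edge labelled $t_j$ of a new vertex $j$ with $m\mu_j$ cyclically labelled half-edges. Up to a rotation of the new vertex, there is one way to do this. By \eqref{eq:detour} the resulting graph belongs to $\mathcal{G}$.

So a graph in $\mathcal{G}$ amounts to a graph $\Gamma'$ together with a choice of $(t_j,x_j)_{j\in L}$, and each $\Gamma'$ admits
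\[
N=\frac{m!}{m_K!}\prod_{i=1}^n\lambda_i^{|L_i|}
\]
choices. An isomorphism between graphs in $\mathcal{G}$ restricts to an isomorphism of the smaller graphs that matches the choices. Conversely, every such isomorphism extends uniquely to the added half-edges. The graphs obtained from $\Gamma'$ therefore correspond to the orbits of $\Aut(\Gamma')$ on the $N$ choices, and their automorphism groups are the stabilisers. By the orbit--stabiliser theorem their weighted count is $N/|\Aut(\Gamma')|$. Summing over $\Gamma'$ proves the lemma.
\end{proof}

\begin{proposition}
\label{prop:sieve}
Let $(g,n)\neq(0,1)$. Then
\begin{equation}
\label{eq:sieve}
p(\mu,\nu)=\sum_{V=K\sqcup L_1\sqcup\dots\sqcup L_n}h(\mu_K,\lambda)\prod_{i=1}^n(-\lambda_i)^{|L_i|},
\qquad\text{where }\lambda_i=\nu_i-|\mu_{L_i}|.
\end{equation}
\end{proposition}

\begin{proof}
For a branching graph $\Gamma$, the sum of $(-1)^{|L|}$ over all sets $L$ of leaves of $\Gamma$ is $1$ if $\Gamma$ is pruned and $0$ otherwise. Split each $L$ into $L_1,\dots,L_n$ according to the faces in which its elements lie. Now sum over $\Gamma$ with weight $1/(m!\,|\Aut(\Gamma)|)$ and apply Lemma~\ref{lem:leaves}.
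\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On the right-hand side of \eqref{eq:main}, expand each $p(\mu_I,\tn)$ by \eqref{eq:sieve}, writing $I=K\sqcup L_1\sqcup\dots\sqcup L_n$. This is also valid if some $\tn_i\leq0$, since both sides of \eqref{eq:sieve} then vanish. Collect the terms according to the sets $J_i=I_i\sqcup L_i$. We have $\lambda_i=\nu_i-|\mu_{J_i}|$ and $\tn_i=\lambda_i+|\mu_{L_i}|$, so the right-hand side of \eqref{eq:main} becomes
\[
\sum_{V=K\sqcup J_1\sqcup\dots\sqcup J_n}h(\mu_K,\lambda)\prod_{i=1}^nc_i,
\qquad
c_i=\frac1{\nu_i}\sum_{L\subset J_i}\bigl(\lambda_i+|\mu_L|\bigr)(-\lambda_i)^{|L|}\,\nu_i^{|J_i\setminus L|}.
\]
If $J_i=\emptyset$, then $c_i=1$. Suppose that $r=|J_i|\geq1$, and put $s=|\mu_{J_i}|=\nu_i-\lambda_i$. By the binomial theorem, the products $(-\lambda_i)^{|L|}\nu_i^{|J_i\setminus L|}$ add up to $s^r$ over all $L\subset J_i$, and to $-\lambda_is^{r-1}$ over those $L$ that contain a given element $j$. Hence
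\[
\nu_ic_i=\lambda_is^r-\sum_{j\in J_i}\mu_j\,\lambda_is^{r-1}=0 .
\]
Only the term with $K=V$ remains, and it equals $h(\mu,\nu)$.
\end{proof}

\section{Polynomiality of pruned double Hurwitz numbers}
\label{sec:poly}

We end with a by-product of Proposition~\ref{prop:sieve}. Fix $g$, $V$ and $n$. The \emph{walls} in the space of pairs $(\mu,\nu)$ are the hyperplanes $|\mu_A|=|\nu_B|$, where $A\subset V$, $B\subset\{1,\dots,n\}$ and the equation does not hold identically. The \emph{chambers} are the components of their complement. On each chamber, $\HH_g(\mu,\nu)$ is a polynomial of degree at most $4g-3+|V|+n$, by \cite[Theorem 2.1]{GJV} and \cite[Theorems 1.1 and 1.3]{CJM}.

\begin{corollary}[\cite{Hah}]
For $(g,n)\neq(0,1)$, the number $\PH_g(\mu,\nu)$ is a polynomial of degree at most $4g-3+|V|+n$ on each of the same chambers.
\end{corollary}

\begin{proof}
Fix a chamber and a term of \eqref{eq:sieve} with $K\neq\emptyset$. Each $\lambda_i=\nu_i-|\mu_{L_i}|$ has constant sign on the chamber. If one of them is negative, the term vanishes there. Otherwise, consider a wall $|\mu_A|=|\lambda_B|$ for the pair $(\mu_K,\lambda)$. It is the wall $|\mu_{A'}|=|\nu_B|$ for $(\mu,\nu)$, where $A'=A\cup\bigcup_{i\in B}L_i$. So $(\mu_K,\lambda)$ stays in a single chamber, and the term is a polynomial of degree at most $(4g-3+|K|+n)+|V\setminus K|$.
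\end{proof}

Hahn also states that this degree is attained \cite[Theorem 31]{Hah}. We do not reprove that assertion here.

\end{document}
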